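\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{The law of Brownian motion reflected in its concave majorant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be the concave majorant of a Brownian motion $B$. In this note we disprove the conjecture of Ouaki and Pitman that $2K-B$ is a five-dimensional Bessel process, and we identify its law. That law is obtained by weighting the three-dimensional Bessel process by the number of concave polygons inscribed under its path. We also show that $2K-B$ belongs to a family of non-Markov processes which have the one-dimensional distributions of the Bessel processes of all dimensions greater than three.
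\end{abstract}

\noindent\textit{Keywords:} Bessel process; Brownian motion; concave majorant; Kendall's identity; Pitman's theorem

\section{Introduction}

Let $B=\{B_t,t\geq0\}$ be a standard Brownian motion and let $K$ be its concave majorant, that is, the smallest concave function on $[0,\infty)$ which lies above $B$. We write BES($d$) for the Bessel process of dimension $d$, started from zero unless another starting point is given. The letter $R$ denotes a BES(3). Chapters VI, XI and XII of \cite{ry} contain the background on these processes.

The object of this paper is the reflection of $B$ in its concave majorant,
\[
Z_t=2K_t-B_t,\qquad t\geq0.
\]
If $K$ is replaced by the running maximum $M$ of $B$, then Pitman's theorem \cite{pitman75} says that $2M-B$ is a BES(3). Ouaki and Pitman \cite{op} discovered that, for each fixed $t$, the variable $Z_t$ has the law of a BES(5) at time $t$. The two processes share further properties: both have quadratic variation $t$, and both are invariant under Brownian scaling and time inversion. Ouaki and Pitman conjectured that $Z$ is a BES(5). We are not aware of an earlier resolution of this conjecture.

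The majorant itself was described by Groeneboom \cite{groeneboom}. See also Pitman \cite{pitman83}, Carolan and Dykstra \cite{cd} for its marginal densities, and Pitman and Uribe Bravo \cite{pub} for L\'evy processes. The function $K$ is piecewise linear, and its linear pieces are called faces. The slopes of the faces form a Poisson process on $(0,\infty)$ with intensity $\dd a/a$. Given the slopes, the lengths of the faces are independent, and the face of slope $a$ has a length distributed as $B_1^2/a^2$. Given $K$, the restrictions of $K-B$ to the faces are independent Brownian excursions.

A related computation appears in the work of Loeffen, Czarna and Palmowski \cite{lcp} on Parisian ruin. For a spectrally negative L\'evy process $X$ with scale function $W$, they use Kendall's identity to invert Laplace transforms in time. In this way they express probabilities concerning an excursion of age $r$ through the measure
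\begin{equation}\label{kernel}
W(x+z)\,\frac zr\,\PP(X_r\in\dd z).
\end{equation}
For Brownian motion and $x=-ar$, this measure turns out to describe $Z$ at age $r$ on a face of slope $a$. We combine it with the same inversion technique.

One more definition is needed before the results can be stated. Let $\gamma>0$, and replace the intensity $\dd a/a$ in Groeneboom's description by $\gamma\,\dd a/a$. Let $K$ be the resulting concave function, with $K_0=0$, and let $Z$ be $K$ plus independent Brownian excursions over its faces. For $\gamma=1$ this is the process $2K-B$. Our main result, taken with $\gamma=1$, shows that the conjecture is false.

\begin{theorem}\label{main}
Let $\gamma>0$ and $s>0$. Conditionally on $\{Z_s\leq\varepsilon\}$, the finite-dimensional distributions of $\{Z_{s+r},r>0\}$ converge in total variation, as $\varepsilon\downarrow0$, to those of a BES(3). Moreover:
\begin{enumerate}
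\item[(i)] for all $0<s<t$, the law of $(Z_s,Z_t)$ differs from the corresponding law for BES($3+2\gamma$);
\item[(ii)] $Z$ is not a Markov process, not even a time-inhomogeneous one;
\item[(iii)] for every $t>0$, the laws of $Z$ and of BES($3+2\gamma$) on $[0,t]$ are mutually singular.
\end{enumerate}
\end{theorem}

The reason is that concavity gives $K_t\leq(t/s)Z_s$ for $t>s$. A small value of $Z_s$ therefore forces $K$ to stay almost flat for a long time, and during this time $Z$ behaves like Brownian motion conditioned to stay positive.

The second result explains where the dimension five comes from. Let $A_t$ be the right derivative of $K$ at $t$, and put
\[
I_t=K_t-tA_t,\qquad Y_t=Z_t-K_t,
\]
so that $Z_t=tA_t+I_t+Y_t$. The joint law of these variables for $\gamma=1$ is due to \cite{op}.

\begin{theorem}\label{marginal}
For $\gamma>0$ and $t>0$, the variable $Z_t$ has the law of a BES($3+2\gamma$) at time $t$. The vector $(tA_t,I_t,Y_t)/Z_t$ is independent of $Z_t$ and has the Dirichlet distribution with parameters $(\gamma,\gamma,2)$.
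\end{theorem}

The third result identifies the law of $Z$. Let $\omega$ be a continuous function on $[0,\infty)$ with $\omega(0)=0$. Let $C=\{t_1<\dots<t_n\}$, $n\geq0$, be a set of positive times at which $\omega$ has a local minimum, and put $t_0=0$. Consider the function which interpolates $\omega$ linearly between $t_0,\dots,t_n$ and is constant after $t_n$. We call $C$ an \emph{inscribed polygon} of $\omega$ if this function nowhere exceeds $\omega$ and its slopes on the $n$ intervals $[t_{i-1},t_i]$ are positive and strictly decreasing. For $0<\alpha<\beta$, let $\cC_{\alpha,\beta}(\omega)$ be the set of inscribed polygons whose $n$ slopes lie in $[\alpha,\beta]$.

Let $Z^{\alpha,\beta}$ be the process which starts from zero, follows the increments of $Z$ over the faces with slope in $[\alpha,\beta]$, and then follows the increments of an independent BES(3). Let $V^{\alpha,\beta}$ be the finite set of times at which $Z^{\alpha,\beta}$ completes one of these faces. As $\alpha\downarrow0$ and $\beta\uparrow\infty$, the process $Z^{\alpha,\beta}$ converges to $Z$ locally uniformly, almost surely.

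\begin{theorem}\label{law}
For $\gamma>0$, $0<\alpha<\beta$ and measurable $F\geq0$,
\begin{equation}\label{lawformula}
\EE\bigl[F(Z^{\alpha,\beta},V^{\alpha,\beta})\bigr]
=\Bigl(\frac\alpha\beta\Bigr)^{\gamma}\,
\EE\Biggl[\sum_{C\in\cC_{\alpha,\beta}(R)}\gamma^{|C|}F(R,C)\Biggr].
\end{equation}
In particular, for $\gamma=1$, the law of $Z^{\alpha,\beta}$ has density $(\alpha/\beta)\,|\cC_{\alpha,\beta}|$ with respect to that of BES(3), and given $Z^{\alpha,\beta}$, the set $V^{\alpha,\beta}$ is uniformly distributed on $\cC_{\alpha,\beta}(Z^{\alpha,\beta})$. For no $\gamma>0$ is $K$ almost surely a function of $Z$.
\end{theorem}

We remark that the last statement is a further contrast with Pitman's theorem. There $M$ is the future infimum of $2M-B$, so that $B$ can be recovered from its reflection.

Section~\ref{prelim} collects facts about BES(3) and represents $Z$ as a concatenation of stopped copies of this process. Section~\ref{secmarginal} contains the proof of Theorem~\ref{marginal}, which is used in the proof of Theorem~\ref{main} in Section~\ref{secmain}. Theorem~\ref{law} is proved in Section~\ref{seclaw}, and the last section gives examples.

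\section{Preliminaries}\label{prelim}

For $r>0$ we put
\[
p_r(z)=\frac1{\sqrt{2\pi r}}\,\ee^{-z^2/(2r)},\qquad f_r(z)=\frac zr\,p_r(z).
\]
Viewed as a spectrally negative L\'evy process, $B$ has scale function $W(z)=2\max(z,0)$, and the inverse of its Laplace exponent is $\Phi(\theta)=\sqrt{2\theta}$. Kendall's identity (cf.\ \cite{bertoin}, Corollary VII.3) says that $r\mapsto f_r(z)$ is the density of the first passage time of $B$ at $z>0$. Hence, for $\theta,z>0$,
\begin{equation}\label{laplace}
\int_0^\infty\ee^{-\theta r}f_r(z)\,\dd r=\ee^{-\Phi(\theta)z},\qquad
\int_0^\infty\ee^{-\theta r}p_r(z)\,\dd r=\frac{\ee^{-\Phi(\theta)z}}{\Phi(\theta)};
\end{equation}
cf.\ \cite{lcp}, Lemma 2. By Laplace inversion we get, for $x,y>0$,
\begin{equation}\label{conv}
\int_0^tf_s(x)f_{t-s}(y)\,\dd s=f_t(x+y),\qquad
\int_0^tf_s(x)p_{t-s}(y)\,\dd s=p_t(x+y).
\end{equation}

Let $\QQ^t_x$ be the law of the BES(3) bridge from $0$ to $x\geq0$ of duration $t$. We use the following classical facts; see \cite{williams} and \cite{ry}.
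\begin{enumerate}
\item[(B1)] We have $\PP(R_r\in\dd z)=W(z)f_r(z)\,\dd z$, and $\{rR_{1/r},r>0\}$ is again a BES(3). Further, $\QQ^t_x$ is the law of $\{s\widehat R_{1/s-1/t},0<s\leq t\}$, where $\widehat R$ is a BES(3) started from $x/t$.
\item[(B2)] A BES(3) started from $x>0$ attains its overall minimum at a unique time, and this minimum is uniform on $(0,x)$. Given that it equals $z$, the path up to that time is a Brownian motion started from $x$ and stopped at $z$. The path afterwards is $z$ plus an independent BES(3).
\item[(B3)] The last time $L_a$ at which $R$ equals $a>0$ has density $r\mapsto f_r(a)$, and $\{R_{L_a+r}-a,r\geq0\}$ is a BES(3) independent of $L_a$.
\item[(B4)] Brownian motion started from $x>0$, conditioned to hit zero for the first time at $t$, and read backwards from $t$, has law $\QQ^t_x$.
\item[(B5)] The Brownian excursion of length $t$ has law $\QQ^t_0$. Its value at $q\in(0,t)$ has density $2tf_q(y)f_{t-q}(y)/p_t(0)$, $y>0$. Given this value, the part before $q$ and the time-reversed part after $q$ are independent, with laws $\QQ^q_y$ and $\QQ^{t-q}_y$.
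\end{enumerate}

For $a>0$ we define
\[
T_a=\inf\{s>0:R_s\leq as\}.
\]
The next lemma gathers three standard consequences of time inversion, a tool which was applied to the concave majorant in \cite{pitman83}. The first is a ballot theorem, and the second gives the meaning of \eqref{kernel} in our setting.

\begin{lemma}\label{ballot}
Let $a,t>0$.
\begin{enumerate}
\item[(i)] Let $\omega$ have law $\QQ^t_x$ with $x>at$. The event that $\omega(s)>as$ for all $s\in(0,t]$ has probability $(x-at)/x$, and so does the event with weak inequalities. Given this event, $s\mapsto\omega(s)-as$ has law $\QQ^t_{x-at}$.
\item[(ii)] $\PP(T_a>t,R_t\in\dd z)=W(z-at)f_t(z)\,\dd z$.
\item[(iii)] $\PP(T_a\in\dd t)=a\,p_t(at)\,\dd t$, so that $T_a$ is distributed as $B_1^2/a^2$. Given $T_a=t$, the process $\{R_s-as,0\leq s\leq t\}$ is a Brownian excursion of length $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
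In the representation (B1), the event in (i) says that $\widehat R$, started from $x/t$, has a minimum greater than $a$. By (B2) this has probability $1-at/x$, and conditionally on it $\widehat R-a$ is a BES(3) started from $x/t-a$. This proves (i). Multiplying the density in (B1) by $(z-at)/z$ for $z>at$ gives (ii).

For (iii), write $R_s=s\widetilde R_{1/s}$, where $\widetilde R$ is a BES(3). Then $1/T_a$ is the last time at which $\widetilde R$ equals $a$. By (B3), $T_a$ has density $t^{-2}f_{1/t}(a)=a\,p_t(at)$. Moreover, $R_s-as=s\widehat R_{1/s-1/T_a}$ for $0<s\leq T_a$, where $\widehat R$ is a BES(3) independent of $T_a$. Now apply (B1) with $x=0$, and (B5).
\end{proof}

Part (iii) says that a face of slope $a$, with its excursion added, is a BES(3) run up to $T_a$. This leads to the following construction of $(K,Z)$, which we use from now on. Let $(a_k)_{k\in\mathbb Z}$ be the points of a Poisson process with intensity $\gamma\,\dd a/a$, listed in decreasing order with $a_0\geq1>a_1$. Let $R^k$, $k\in\mathbb Z$, be independent copies of $R$, independent of these points. Put
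\[
\zeta_k=\inf\{s>0:R^k_s\leq a_ks\},\qquad d_k=\sum_{j<k}\zeta_j .
\]
Then $K$ has slope $a_k$ on $[d_k,d_{k+1}]$, and
\begin{equation}\label{concat}
Z_t=K_{d_k}+R^k_{t-d_k},\qquad d_k\leq t\leq d_{k+1}.
\end{equation}
We call the times $d_k$ vertices.

The construction is well defined. By scaling, $T_a$ and $\max_{s\leq T_a}R_s$ have finite means proportional to $a^{-2}$ and $a^{-1}$, and both functions are integrable on $[1,\infty)$ with respect to $\dd a/a$. Thus $d_k$ and $K_{d_k}$ are finite and $Z$ is continuous at zero. Also $d_k\to\infty$ as $k\to\infty$, because the variables $a_k^2\zeta_k$ are independent and identically distributed.

\section{Proof of Theorem \ref{marginal}}\label{secmarginal}

We first find the joint law of
\[
D_a=\sum_{k:\,a_k>a}\zeta_k,\qquad J_a=\sum_{k:\,a_k>a}(a_k-a)\zeta_k
\]
for fixed $a>0$. By Lemma~\ref{ballot}(iii), the pairs $(a_k,\zeta_k)$ form a Poisson process with intensity $\gamma p_s(bs)\,\dd b\,\dd s$. Substituting $x=(b-a)s$, we see that the pairs $((a_k-a)\zeta_k,\zeta_k)$ with $a_k>a$ form a Poisson process on $(0,\infty)^2$ with intensity
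\[
\frac\gamma s\,p_s(x+as)\,\dd x\,\dd s=\frac\gamma x\,\ee^{-ax-a^2s/2}f_s(x)\,\dd x\,\dd s .
\]
Let $\theta,\mu\geq0$ and put $c=a+\mu+\Phi(\theta+a^2/2)$. The exponential formula for Poisson processes, \eqref{laplace} and Frullani's integral give
\begin{align*}
\EE\bigl[\ee^{-\theta D_a-\mu J_a}\bigr]
&=\exp\biggl(-\gamma\int_0^\infty\frac{\ee^{-2ax}-\ee^{-cx}}x\,\dd x\biggr)\\
&=\Bigl(\frac{2a}c\Bigr)^\gamma
=\frac{(2a)^\gamma}{\Gamma(\gamma)}\int_0^\infty x^{\gamma-1}\ee^{-(a+\mu)x}\,\ee^{-\Phi(\theta+a^2/2)x}\,\dd x .
\end{align*}
This is a mixture of first passage transforms. As in \cite{lcp}, it is inverted by Kendall's identity in the form \eqref{laplace}, and we obtain
\begin{equation}\label{DJ}
\PP(D_a\in\dd s,J_a\in\dd x)=\frac{(2a)^\gamma x^{\gamma-1}}{\Gamma(\gamma)}\,\ee^{-ax-a^2s/2}f_s(x)\,\dd s\,\dd x .
\end{equation}

Next we add the face which contains $t$. The face with index $k$ does so exactly when $D_{a_k}\leq t<D_{a_k}+\zeta_k$. In that case
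\[
A_t=a_k,\qquad I_t=J_{a_k},\qquad Y_t=R^k_r-a_kr,\quad\text{where } r=t-D_{a_k}.
\]
We apply the Mecke formula (cf.\ \cite{lp}, Theorem 4.1) to the Poisson process of pairs $(a_k,R^k)$, and use Lemma~\ref{ballot}(ii). It follows that the law of $(A_t,I_t,Y_t)$ is
\begin{equation}\label{mecke}
\frac{\gamma\,\dd a}a\int_{s\in(0,t)}\PP(D_a\in\dd s,J_a\in\dd x)\,W(y)f_{t-s}\bigl(y+a(t-s)\bigr)\,\dd y .
\end{equation}
A direct calculation shows that
\begin{equation}\label{tilt}
f_r(y+ar)=\bigl(f_r(y)+ap_r(y)\bigr)\ee^{-ay-a^2r/2}.
\end{equation}
We insert \eqref{DJ} and \eqref{tilt} in \eqref{mecke} and integrate over $s$ by means of \eqref{conv}. With $c_\gamma=2^{\gamma+1}\gamma/\Gamma(\gamma)$, the density of $(A_t,I_t,Y_t)$ on $(0,\infty)^3$ is then
\begin{multline}\label{density}
c_\gamma(ax)^{\gamma-1}y\,\bigl(f_t(x+y)+ap_t(x+y)\bigr)\ee^{-a(x+y)-a^2t/2}\\
=c_\gamma(ax)^{\gamma-1}y\,f_t(at+x+y),
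\end{multline}
where the equality is \eqref{tilt} again.

Finally, substitute $(at,x,y)=z(v_1,v_2,v_3)$ with $v_1+v_2+v_3=1$. The Jacobian is $z^2/t$, so the density of $(z,v_1,v_2)$ is proportional to
\[
z^{2\gamma+2}\ee^{-z^2/(2t)}\cdot v_1^{\gamma-1}v_2^{\gamma-1}v_3 .
\]
Up to constants, the first factor is the density of a BES($3+2\gamma$) at time $t$, and the second is the stated Dirichlet density. \qed

\section{Proof of Theorem \ref{main}}\label{secmain}

For $u>0$, let $k(u)$ be the index $k$ with $d_k\leq u<d_{k+1}$. Let $\mathcal G_u$ be generated by all the slopes, by $k(u)$, by the processes $R^j$ with $j<k(u)$, and by $R^{k(u)}$ up to time $u-d_{k(u)}$. The path of $Z$ on $[0,u]$ is $\mathcal G_u$-measurable. Put
\[
X^u_r=R^{k(u)}_{u-d_{k(u)}+r},\qquad r\geq0 .
\]
Since $d_k$ is independent of $R^k$, we may apply the Markov property of $R^k$ on each event $\{k(u)=k\}$. Thus, given $\mathcal G_u$, the process $X^u$ is a BES(3) started from $X^u_0\leq Z_u$, and $R^{k(u)+1}$ is an independent BES(3).

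We start with the convergence. Fix $0<r_1<\dots<r_m$, let $0<\varepsilon<r_1$, and put
\[
t=s+r_m,\qquad u=s+\varepsilon,\qquad \eta=\varepsilon t/s .
\]
Write $\PP_\varepsilon=\PP(\,\cdot\mid Z_s\leq\varepsilon)$, which is defined by Theorem~\ref{marginal}. On $\{Z_s\leq\varepsilon\}$ we have $K_s\leq\varepsilon$. Since $K$ is concave and $K_0=0$, it follows that
\begin{equation}\label{flat}
a_{k(s)}\leq\varepsilon/s\qquad\text{and}\qquad K_t\leq\eta .
\end{equation}
Consider the event
\[
E_\varepsilon=\{X^s_r>\eta\text{ for all }r\geq\varepsilon\}\cap\{\zeta_{k(s)+1}>r_m\}.
\]
By (B2), the first condition fails with conditional probability at most
\[
\eta\,\EE[1/X^s_\varepsilon\mid\mathcal G_s]\leq\eta\,\EE[1/R_\varepsilon]\leq\eta/\sqrt\varepsilon ,
\]
where we used that a BES(3) is stochastically increasing in its starting point. By Lemma~\ref{ballot}(iii) we have $\PP(T_a\leq r_m)\leq a\sqrt{r_m}$. So, by \eqref{flat}, the second condition fails with $\PP_\varepsilon$-probability at most $\varepsilon\sqrt{r_m}/s$. Therefore $\PP_\varepsilon(E_\varepsilon)\to1$.

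Suppose that the face containing $s$ ends at a time $d\leq t$. Then $X^s_{d-s}=K_d-K_{d_{k(s)}}\leq\eta$. On $E_\varepsilon$ this forces $d<u$, and the next face lasts beyond $t$. Thus on $E_\varepsilon$ there is at most one vertex in $(s,u)$ and there is none in $[u,t]$. By \eqref{concat}, on $E_\varepsilon$,
\begin{equation}\label{vector}
(Z_{s+r_i})_{i\leq m}=(\kappa+X^u_{r_i-\varepsilon})_{i\leq m},\qquad\text{where }\kappa=K_{d_{k(u)}}\in[0,\eta].
\end{equation}
On the same event,
\[
X^u_0\leq X^s_\varepsilon+\max_{r\leq\varepsilon}R^{k(s)+1}_r .
\]
As $X^s_0\leq\varepsilon$, it follows that $X^u_0\to0$ in $\PP_\varepsilon$-probability.

Given $\mathcal G_u$, the vector on the right-hand side of \eqref{vector} has a density which is a shifted product of BES(3) transition densities. As $(\kappa,X^u_0,\varepsilon)\to0$, this density converges pointwise on $(0,\infty)^m$ to that of $(R_{r_1},\dots,R_{r_m})$. By Scheff\'e's lemma the convergence holds in total variation. Averaging under $\PP_\varepsilon$ and using $\PP_\varepsilon(E_\varepsilon)\to1$ proves the first assertion.

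Now let $\rho$ be a BES($3+2\gamma$). By the Feller property, the law of $\rho_t$ given $\rho_s\leq\varepsilon$ converges weakly to that of $\rho_{t-s}$. We have just shown that the law of $Z_t$ given $Z_s\leq\varepsilon$ converges to that of $R_{t-s}$. The two limits differ, which proves (i).

For (ii), suppose that $Z$ is Markov, and let $\Pi(x,\cdot)$ be the conditional law of $Z_3$ given $Z_2=x$. Then $\Pi$ is also the conditional law of $Z_3$ given $Z_2$ under $\PP(\,\cdot\mid Z_1\leq\varepsilon)$. Under this measure $(Z_2,Z_3)$ converges in total variation to $(R_1,R_2)$, so $\Pi$ is a conditional law of $R_2$ given $R_1$. Hence $\int z^2\,\Pi(x,\dd z)=x^2+3$ for Lebesgue-almost every $x>0$. Since $Z_2$ has a density, we get $\EE[Z_3^2]-\EE[Z_2^2]=3$. By Theorem~\ref{marginal} this difference equals $3+2\gamma$, a contradiction.

For (iii), use (i) to choose a bounded measurable $g$ with $\EE[g(Z_1,Z_2)]\neq\EE[g(\rho_1,\rho_2)]$. Put
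\[
L(\omega)=\limsup_{n\to\infty}\frac1n\sum_{j=1}^ng\bigl(2^j\omega(4^{-j}),\,2^j\omega(2\cdot4^{-j})\bigr).
\]
For every $t>0$, this functional depends only on the path on $[0,t]$. The map $\omega\mapsto2\omega(\cdot/4)$ preserves the law of $\rho$. Birkhoff's theorem and Blumenthal's zero-one law therefore give $L(\rho)=\EE[g(\rho_1,\rho_2)]$ almost surely.

The process $Z$ is a function of the homogeneous Poisson process $\{\log a_k\}$ with the independent and identically distributed marks $\{a_kR^k_{r/a_k^2},r\geq0\}$. Applying the same map to $Z$ amounts to translating the points by $-\log2$ and keeping their marks. This translation is mixing, so $L(Z)=\EE[g(Z_1,Z_2)]$ almost surely. Thus $L$ separates the two laws. \qed

\section{Proof of Theorem \ref{law}}\label{seclaw}

We first treat polygons with one vertex. Let $\mathcal P(\omega)$ be the set of times $t$ for which $\{t\}$ is an inscribed polygon of $\omega$. These are the local minima $t>0$ such that $\omega(t)>0$, $\omega(s)\geq(s/t)\omega(t)$ for $s\leq t$, and $\omega(s)\geq\omega(t)$ for $s\geq t$.

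\begin{lemma}\label{onestep}
Let $R'$ be an independent copy of $R$. For measurable $H\geq0$,
\begin{equation}\label{onestepformula}
\EE\Biggl[\sum_{t\in\mathcal P(R)}H\bigl(R|_{[0,t]},\,R_{t+\cdot}-R_t\bigr)\Biggr]
=\int_0^\infty\EE\bigl[H\bigl(R|_{[0,T_a]},\,R'\bigr)\bigr]\frac{\dd a}a .
\end{equation}
\end{lemma}

\begin{proof}
Each side defines a measure on pairs $(w,w')$, where $w$ is a path of finite duration $t$. For $q>0$, let $\Omega_q$ be the set of pairs with $t>q$ and $w(s)\geq w(t)$ for all $s\in[q,t]$.

Both measures are carried by the union of the sets $\Omega_q$ with $q$ rational. On the left this holds because $t$ is a local minimum. On the right, Lemma~\ref{ballot}(iii) gives $w(t-r)-w(t)=e(t-r)-ar$ for a Brownian excursion $e$. By time reversal, (B1) and the transience of BES(3), we have $e(t-r)/r\to\infty$ as $r\downarrow0$.

It is therefore enough to compare the two measures on a fixed $\Omega_q$. We use the coordinates
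\[
t,\qquad z=w(t),\qquad x=w(q),
\]
and abbreviate $a=z/t$ and $y=x-aq$. The remaining data are the three paths
\[
w_1(s)=w(s)-as\quad(s\leq q),\qquad w_2(r)=w(t-r)-z\quad(r\leq t-q),\qquad w'.
\]

Consider first the left-hand side. The only time $t$ which can contribute on $\Omega_q$ is the time at which $R$ attains its minimum over $[q,\infty)$. By the Markov property at $q$, (B1) and (B2), the corresponding triple $(t,z,x)$ has density
\[
2xf_q(x)\cdot\frac1x\cdot f_{t-q}(x-z),\qquad t>q,\quad0<z<x .
\]
Given the triple, $w|_{[0,q]}$, $w_2$ and $w'$ are independent. By (B2) and (B4), their laws are $\QQ^q_x$, $\QQ^{t-q}_{x-z}$ and that of BES(3). On $[q,t]$ we automatically have $w(s)\geq z\geq as$. So $t\in\mathcal P(R)$ if and only if $w(s)\geq as$ on $[0,q]$. By Lemma~\ref{ballot}(i), the left-hand measure on $\Omega_q$ gives $(t,z,x)$ the density
\begin{equation}\label{left}
2\,\frac yx\,f_q(x)f_{t-q}(x-z)=\frac{2y(x-z)}{q(t-q)}\,p_q(x)\,p_{t-q}(x-z).
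\end{equation}
Conditionally on the triple, $w_1$, $w_2$ and $w'$ are independent, with laws $\QQ^q_y$, $\QQ^{t-q}_{x-z}$ and that of BES(3).

Consider now the right-hand side. By Lemma~\ref{ballot}(iii), the pair $(t,z)$ has the measure $p_t(at)\,\dd a\,\dd t=t^{-1}p_t(z)\,\dd z\,\dd t$. Given $(t,z)$, the path $e(s)=w(s)-as$ is a Brownian excursion of length $t$, and $e(q)=y$. We split $e$ at $q$ using (B5). Then $w_1$ has law $\QQ^q_y$, and $r\mapsto e(t-r)$ is independent of it with law $\QQ^{t-q}_y$. The condition defining $\Omega_q$ is that $w_2(r)=e(t-r)-ar$ stays non-negative. Note that $y-a(t-q)=x-z$. By Lemma~\ref{ballot}(i), the condition has probability $(x-z)/y$ when $x>z$, and given that it holds, $w_2$ has law $\QQ^{t-q}_{x-z}$. The conditional law of $(w_1,w_2,w')$ is thus the same as on the left. The density of $(t,z,x)$, on the same domain, is
\begin{multline}\label{right}
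\frac{p_t(z)}t\cdot\frac{2tf_q(y)f_{t-q}(y)}{p_t(0)}\cdot\frac{x-z}y\\
=\frac{2y(x-z)}{q(t-q)}\,\ee^{-z^2/(2t)}\,p_q(y)\,p_{t-q}(y).
\end{multline}

Since $x=y+aq$ and $x-z=y-a(t-q)$, we have
\[
\frac{x^2}q+\frac{(x-z)^2}{t-q}=\frac{y^2}q+\frac{y^2}{t-q}+\frac{z^2}t .
\]
Hence \eqref{left} and \eqref{right} are equal.
\end{proof}

We now prove \eqref{lawformula}. A set $\{t_1<\dots<t_n\}$ with $n\geq1$ is an inscribed polygon of $\omega$ if and only if $t_1\in\mathcal P(\omega)$ and $\{t_2-t_1,\dots,t_n-t_1\}$ is an inscribed polygon of $\omega(t_1+\cdot)-\omega(t_1)$ whose slopes are smaller than $\omega(t_1)/t_1$. Applying Lemma~\ref{onestep} $n$ times, we obtain
\begin{equation}\label{nstep}
\EE\Biggl[\sum_{\substack{C\in\cC_{\alpha,\beta}(R)\\|C|=n}}F(R,C)\Biggr]
=\int_{\beta\geq b_1>\dots>b_n\geq\alpha}\EE\bigl[F(Z^{\mathbf b},V^{\mathbf b})\bigr]\prod_{i=1}^n\frac{\dd b_i}{b_i}.
\end{equation}
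Here $Z^{\mathbf b}$ is the concatenation of $n+1$ independent copies of $R$. The first $n$ copies are stopped at $T_{b_1},\dots,T_{b_n}$, and $V^{\mathbf b}$ is the set of times at which they end in the concatenation. For $n=0$ both sides equal $\EE[F(R,\emptyset)]$.

The slopes of $K$ in $[\alpha,\beta]$ form a Poisson process with total intensity $\gamma\log(\beta/\alpha)$. The probability that there are exactly $n$ of them, lying in $\dd b_1,\dots,\dd b_n$ with $b_1>\dots>b_n$, is
\[
\Bigl(\frac\alpha\beta\Bigr)^\gamma\gamma^n\prod_{i=1}^n\frac{\dd b_i}{b_i}.
\]
Given these slopes, \eqref{concat} shows that $(Z^{\alpha,\beta},V^{\alpha,\beta})$ has the law of $(Z^{\mathbf b},V^{\mathbf b})$. Multiplying \eqref{nstep} by $(\alpha/\beta)^\gamma\gamma^n$ and summing over $n$ gives \eqref{lawformula}.

Taking $F=1$ and $\gamma=1$ shows that $\cC_{\alpha,\beta}(R)$ is almost surely finite. Formula \eqref{lawformula} then says that the law of $Z^{\alpha,\beta}$ has density $(\alpha/\beta)^\gamma\sum_C\gamma^{|C|}$ with respect to that of $R$. It also says that, given $Z^{\alpha,\beta}$, the set $V^{\alpha,\beta}$ equals $C\in\cC_{\alpha,\beta}(Z^{\alpha,\beta})$ with probability proportional to $\gamma^{|C|}$. This proves the statements for $\gamma=1$.

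It remains to show that $K$ is not a function of $Z$. Let $\ell=\max V^{\alpha,\beta}$, with $\max\emptyset=0$. Let $\mathcal O$ be generated by the faces with slope outside $[\alpha,\beta]$ and by the excursions over them. This $\sigma$-field is independent of $(Z^{\alpha,\beta},V^{\alpha,\beta})$, and $Z$ is measurable with respect to
\[
\mathcal H=\mathcal O\vee\sigma(Z^{\alpha,\beta},\ell).
\]
By the previous paragraph, given $\mathcal H$, every $C\in\cC_{\alpha,\beta}(Z^{\alpha,\beta})$ with $\max C=\ell$ is the value of $V^{\alpha,\beta}$ with positive probability. On the event $\{|V^{\alpha,\beta}|\geq2\}$, which has positive probability, there are at least two such polygons. One is $V^{\alpha,\beta}$ itself. Another is $\{\ell\}$, because the chord of a concave polygon lies below it and has a slope between its extreme slopes. Hence $V^{\alpha,\beta}$ is not almost surely equal to an $\mathcal H$-measurable variable. Since $V^{\alpha,\beta}$ is a function of $K$, the proof is complete. \qed

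\section{Examples}

We close with three settings in which the process $Z$ is built directly from Brownian paths.

\subsection{Brownian motion}

Let $\gamma=1$, so that $Z=2K-B$. Then \eqref{density} says that $(A_t,I_t,K_t-B_t)$ has density
\[
4y\,\frac{at+x+y}t\,p_t(at+x+y),\qquad a,x,y>0,
\]
from which we recover the fixed-time theorem of Ouaki and Pitman \cite{op}. Let $\chi_d$ denote the norm of a standard Gaussian vector in $\mathbb R^d$. Then $Z_t$ is distributed as $\sqrt t\,\chi_5$, but the law of $Z_t$ given $Z_s\leq\varepsilon$ tends to that of $\sqrt{t-s}\,\chi_3$.

By \eqref{nstep}, a BES(3) has on average $(\log(\beta/\alpha))^n/n!$ inscribed polygons with $n$ vertices and slopes in $[\alpha,\beta]$. For every bounded functional $F$ which is continuous for locally uniform convergence, Theorem~\ref{law} gives
\[
\EE\bigl[F(2K-B)\bigr]=\lim_{\alpha\downarrow0,\ \beta\uparrow\infty}\frac\alpha\beta\,\EE\bigl[\,|\cC_{\alpha,\beta}(R)|\,F(R)\bigr].
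\]
Since $B$ determines $K$, the same theorem shows that $B$ cannot be recovered from $2K-B$.

\subsection{Brownian bridge}

The process $b_u=(1-u)B_{u/(1-u)}$, $0\leq u<1$, is a standard Brownian bridge. This transformation preserves the order between functions and maps affine functions onto affine functions. The concave majorant of $b$ is therefore $k_u=(1-u)K_{u/(1-u)}$, and
\[
2k_u-b_u=(1-u)Z_{u/(1-u)}.
\]
The same transformation maps BES(5) to the BES(5) bridge from zero to zero. Hence $2k-b$ has the one-dimensional distributions of that bridge. By Theorem~\ref{main}, the two processes have different joint laws at every pair of times $0<u<v<1$, and their laws are mutually singular.

\subsection{Merging and thinning of faces}

Take $n$ independent Brownian motions and reflect each in its concave majorant. Cut the reflected paths at their vertices, and concatenate all the pieces in decreasing order of slope. By superposition of Poisson processes, the result is $Z$ with $\gamma=n$. Its value at time $t$ is therefore distributed as $\sqrt t\,\chi_{2n+3}$.

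Alternatively, start from a single path $2K-B$, keep each piece independently with probability $\gamma\in(0,1)$, and close the gaps. The result is $Z$ with parameter $\gamma$. In particular, deciding by a fair coin gives a process with the one-dimensional distributions of BES(4). By Theorem~\ref{main}, none of these processes is Markov.

\end{document}
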